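# A short proof of the classification of doubly transitive lines with almost simple symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iverson and Mixon classified the linearly dependent systems of complex lines whose automorphism group is doubly transitive and almost simple. We give a short proof of their theorem by solving the four-point identity satisfied by triple products of inner products. The proof uses no computer calculation, no Schur covers or multiplier tables, and no association schemes. It also does not use Taylor's classification of doubly transitive two-graphs, whose almost simple case it reproves.

## 1. Introduction

For a family $\mathscr L=(\ell_x)_{x\in X}$ of $n$ lines spanning $\mathbb C^d$, let $\operatorname{Aut}\mathscr L$ be the group of permutations of $X$ induced by unitary maps. Two families are *equivalent* if a unitary map carries one to the other after relabelling. A family is *real* if it is equivalent to one spanned by real vectors.

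Write $\mathbb T$ for the unit circle. A *signature matrix* is a Hermitian matrix $S$ with zero diagonal and all other entries in $\mathbb T$. If $-\nu$ is its least eigenvalue, then $I+S/\nu$ is the Gram matrix of a family of unit vectors. We call the lines they span the *lines of $S$*.

One example is needed to state the theorem. Let $X$ be the set of $q^3+1$ isotropic points of a nondegenerate Hermitian form $(\ ,\ )$ on $\mathbb F_{q^2}^3$, with a vector chosen to represent each point. Put $T_q=\{a\in\mathbb F_{q^2}:a^{q+1}=1\}$. For a nontrivial character $\beta:T_q\to\mathbb T$, let $\mathscr L_\beta$ be the lines of
$$S_{xy}=-\beta\bigl(-(x,y)^{q-1}\bigr)\qquad(x\ne y).$$

In the following table, $q$ is a prime power and the row labels are those of [IM2, Theorem 1.3].

| Row | $G$ | $n$ | $d$ | Real? |
|---|---|---|---|---|
| (v) | $\mathrm{PSL}(2,q)$, $q\equiv1 \pmod 4$ | $q+1$ | $(q+1)/2$ | yes |
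| (vi) | $\mathrm{PSU}(3,q)$, $q$ odd | $q^3+1$ | $q^2-q+1$ | yes |
| (vii) | ${}^2G_2(q)$, $q=3^e$, $e$ odd | $q^3+1$ | $q^2-q+1$ | yes |
| (viii) | $\mathrm{Sp}(2m,2)$, $m\ge3$ | $2^{2m-1}-2^{m-1}$ | $(2^{2m-1}-3\cdot2^{m-1}+1)/3$ | yes |
| (ix) | $\mathrm{Sp}(2m,2)$, $m\ge3$ | $2^{2m-1}+2^{m-1}$ | $(2^{2m-1}+3\cdot2^{m-1}+1)/3$ | yes |
| (x) | $\mathrm{HS}$ | $176$ | $22$ | yes |
| (xi) | $\mathrm{Co}_3$ | $276$ | $23$ | yes |
| (xii) | $\mathrm{PSL}(2,q)$, $3<q\equiv3\pmod 4$ | $q+1$ | $(q+1)/2$ | no |
| (xiii) | $\mathrm{PSU}(3,q)$, $q>2$ | $q^3+1$ | $q^2-q+1$ | no |

**Theorem** (Iverson–Mixon [IM2, Theorem 1.5 and Remark 1.4]).

**(A)** *Let $\mathscr L$ consist of $n\ge2d>2$ lines spanning $\mathbb C^d$, and suppose that $\operatorname{Aut}\mathscr L$ is doubly transitive and almost simple. Then $G\trianglelefteq\operatorname{Aut}\mathscr L\le\operatorname{Aut}G$, where $G$, $n$, $d$ and the reality of $\mathscr L$ are given by a row of the table.*

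**(B)** *Each row is realized by lines whose automorphism group contains $G$ acting doubly transitively. In rows (v)–(xii) these lines are unique up to equivalence. In row (xiii) they are, up to equivalence, exactly the $\mathscr L_\beta$ with $\beta$ not real-valued.*

**(C)** *The full automorphism group of the lines in (B) is almost simple with socle $G$, except that rows (vi) and (vii) with $q=3$ give the lines of row (viii) with $m=3$.*

### Previous work

Taylor constructed the real examples as two-graphs [T1] and classified the doubly transitive two-graphs [T2]. Zhu [Zhu] treated the case $n=d^2$. Dempwolff and Kantor [DK] treated groups of affine type; their result and the theorem above together classify all linearly dependent doubly transitive lines.

To my knowledge, the only previous proof of the theorem is that of [IM2]. It builds on the theory of roux and Higman pairs from [IM1]. It passes to a Schur cover of each relevant group and tests the linear characters of a point stabilizer. It uses the known Schur multipliers, six computer-assisted lemmas covering twelve groups, and Taylor's classification for the real case.

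### What is new

The proof below determines the possible triple products directly. Most groups have at most three orbits on triples and take only a few lines. Three families need a further idea.

* For $\mathrm{Sz}(q)$, the triple product is constant on one circle of the ovoid, and the images of this circle cover all triples.
* For $\mathrm{PSU}(3,q)$, the triple product is determined on $q+2$ points. One explicit matrix shows that it is given there by a character of $T_q$.
* For ${}^2G_2(q)$, non-orthogonality of the lines forces the group itself to act linearly.

The groups with exceptional Schur multipliers need no separate treatment, and the real and non-real cases are handled together. Existence, uniqueness and all dimensions are proved here.

The framework of Section 2 is standard. For real lines it is the theory of two-graphs [T1, C1]. For complex triple products see [CW] and [Ki]; King uses the four-point identity to study doubly and triply transitive frames. Lemma 4 is a form of a criterion of Taylor [T1, §6]. The stabilizer character used in Section 6 is also central to [IM2] and [DK].

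### Results assumed

Like [IM2], we use the classification of doubly transitive groups [C2, Ka]. It says that an almost simple doubly transitive group $\Gamma$ of degree $n$ has a doubly transitive subgroup $G$ with $G\trianglelefteq\Gamma\le\operatorname{Aut}G$, where $G$ is one of the following:

* an alternating or Mathieu group in a triply transitive action;
* $\mathrm{PSL}(m,q)$ on the points of projective space, with $m\ge 2$ and $(m,q)\ne(2,2),(2,3)$;
* $\mathrm{Sp}(2m,2)$, with $m\ge3$ and $n=2^{2m-1}\pm2^{m-1}$;
* $\mathrm{PSL}(2,11)$, $A_7$, $\mathrm{HS}$ or $\mathrm{Co}_3$, with $n=11,15,176,276$ respectively;
* $\mathrm{Sz}(q)$, with $q=2^{2m+1}\ge8$ and $n=q^2+1$;
* $\mathrm{PSU}(3,q)$ with $q>2$, or ${}^2G_2(q)$ with $q=3^e$ and $e$ odd, in both cases with $n=q^3+1$.

In each case $G$ and $n$ determine the permutation group up to relabelling. The group $G$ is simple, except for ${}^2G_2(3)\cong\mathrm{P\Gamma L}(2,8)$.

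We also use textbook descriptions of these actions and the Sylow criterion for linearizing a projective representation. These are stated where they are needed.

## 2. Lines and cocycles

Let $|X|=n\ge3$. A *triple* is an ordered triple of distinct points of $X$. A *cocycle* is a function on triples of the form
$$c(x,y,z)=S_{xy}S_{yz}S_{zx},$$
where $S$ is a signature matrix. For distinct $p,x,y,z$, the definition gives
$$c(x,y,z)=c(y,z,x)=\overline{c(y,x,z)},\tag{1}$$
$$c(x,y,z)=c(p,x,y)\,c(p,y,z)\,c(p,z,x).\tag{2}$$
If $c$ is a cocycle, so is $-c$. The constant cocycles are $1$ and $-1$.

**Lemma 1.** *Linearly dependent equiangular families $(\ell_x)_{x\in X}$, up to isometries of their spans that preserve the labels, correspond bijectively to cocycles. A family is real if and only if its cocycle is real.*

*Proof.* Unit vectors $v_x\in\ell_x$ have Gram matrix $(v_x^*v_y)=I+\mu S$, where $\mu>0$ and $S$ is a signature matrix. The Gram matrix is singular and positive semidefinite, so $-1/\mu$ is the least eigenvalue of $S$. Thus the family consists of the lines of $S$. Conversely, the lines of any signature matrix are equiangular and linearly dependent.

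Multiplying the $v_x$ by unit scalars does not change the cocycle $c$ of $S$. Given $p\in X$, we can do this so that $S_{px}=1$ for all $x\ne p$. Then $S_{xy}=c(p,x,y)$ for distinct $x,y\neq p$. Hence $c$ determines a Gram matrix, and so determines the lines. This Gram matrix is real if $c$ is real, and real vectors clearly give a real cocycle. ∎

It follows that two families are equivalent exactly when a relabelling carries one cocycle to the other. In particular, $\operatorname{Aut}\mathscr L$ is the group of permutations preserving $c$. Doubly transitive lines are equiangular, so Lemma 1 applies to them when $d<n$.

Now suppose that $c$ is invariant under a doubly transitive group. Then
$$t=t(c)=\sum_{z\ne x,y}c(x,y,z)$$
does not depend on the pair $x\ne y$. Interchanging $x$ and $y$ shows that $t$ is real. Define $\lambda,\nu>0$ by
$$\lambda-\nu=t,\qquad\lambda\nu=n-1.$$

**Lemma 2.** *The eigenvalues of $S$ are $\lambda$ and $-\nu$, and the dimension $d$ of the span of the lines satisfies*
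$$n/d=1+\lambda/\nu.\tag{3}$$
*We have $n\ge2d>2$ if and only if $c$ is nonconstant and $t\ge0$. If $c$ is real and $t\ne0$, then $\lambda$ and $\nu$ are integers.*

*Proof.* For $x\ne y$ we have $(S^2)_{xy}=S_{xy}\sum_zc(y,x,z)=tS_{xy}$. Therefore $S^2=(n-1)I+tS$. Since $\operatorname{tr}S=0$, both $\lambda$ and $-\nu$ occur as eigenvalues. The rank $d$ of $I+S/\nu$ is the multiplicity of $\lambda$, so $d\lambda=(n-d)\nu$. This is (3).

Thus $n\ge2d$ if and only if $t\ge0$, a condition that excludes $c=-1$. Also $d=1$ means that all the lines coincide, which by Lemma 1 means $c=1$.

Finally, $n-2d=nt/(\lambda+\nu)$. If $t$ is a nonzero integer, it follows that $\lambda$ and $-\nu$ are rational. They are roots of $\xi^2-t\xi-(n-1)$, so they are integers. ∎

Since $t(-c)=-t(c)$, parts (A) and (B) of the theorem follow from Lemmas 1 and 2 and the next proposition.

**Proposition 3.** *For $G$ in the list of Section 1, the nonconstant $G$-invariant cocycles are as follows.*

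1. *For $\mathrm{PSU}(3,q)$, they are the cocycles of the $\mathscr L_\beta$ and their negatives. The cocycle of $\mathscr L_\beta$ has $t>0$, and it is real if and only if $\beta$ is real-valued.*
2. *There is exactly one pair $\pm c$ for each of $\mathrm{Sp}(2m,2)$ in either action, ${}^2G_2(q)$, $\mathrm{HS}$, $\mathrm{Co}_3$, and $\mathrm{PSL}(2,q)$ on the projective line with $q$ odd.*
3. *There are none in the remaining cases.*

*Those with $t\ge0$ have the dimension and reality shown in the table. The value $t=0$ occurs only for $\mathrm{PSL}(2,q)$, where $c$ and $-c$ give equivalent lines.*

We prove this in Sections 3–6. One construction provides the examples for $\mathrm{HS}$, $\mathrm{Co}_3$ and the Ree groups.

**Lemma 4.** *Let $G$ be doubly transitive, with no subgroup of index $2$, and let $x\ne y$. Suppose that $\alpha:G_x\to\{\pm1\}$ is a nontrivial homomorphism whose restriction to $G_{xy}$ is invariant under $\operatorname{Aut}G_{xy}$. Then $G$ preserves a nonconstant real cocycle.*

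*Proof.* Since $|G|$ is even, $G$ contains an involution. Some conjugate $w$ of it interchanges $x$ and $y$. With $B=G_x$ we have $G=B\sqcup BwB$. Choose a sign $\varepsilon$ and define
$$F(b)=\alpha(b),\qquad F(bwb')=\varepsilon\,\alpha(bb')\qquad(b,b'\in B).$$
This is well defined: if $bwb'=w$, then $b'\in G_{xy}$ and $b=wb'^{-1}w$, so $\alpha(bb')=1$.

We have $F(g^{-1})=F(g)$ and $F(bgb')=\alpha(bb')F(g)$. Hence
$$c(fx,gx,hx)=F(f^{-1}g)\,F(g^{-1}h)\,F(h^{-1}f)$$
defines a real $G$-invariant cocycle. The right side equals $1$ whenever two of $fx,gx,hx$ coincide.

If $c$ were constant, we could choose $\varepsilon$ to make it $1$. Taking $f=1$ would give $F(g)F(g^{-1}h)=F(h)$ for all $g,h\in G$. Then $F$ would be a nontrivial homomorphism $G\to\{\pm1\}$, a contradiction. ∎

## 3. Groups with few orbits on triples

From now on, $c$ is a $G$-invariant cocycle. Call an orbit on triples *symmetric* if it is closed under interchanging the first two entries. By (1), the value of $c$ on a symmetric orbit is $\pm1$.

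In particular, $c$ is constant if $G$ is triply transitive. This disposes of the first item in the list, and of $\mathrm{PSL}(2,q)$ with $q$ even.

### 3.1. $\mathrm{PSL}(m,q)$ with $m\ge3$

There are two orbits, the collinear and the non-collinear triples, and both are symmetric. Let $\varepsilon=\pm1$ be the value of $c$ on non-collinear triples. If $x,y,z$ are collinear and $p$ is off their line, then (2) gives $c(x,y,z)=\varepsilon^3=\varepsilon$. So $c$ is constant.

### 3.2. $\mathrm{PSL}(2,q)$ with $q$ odd

The group $G$ has index $2$ in the sharply triply transitive group $\mathrm{PGL}(2,q)$. It therefore has two orbits on triples, which $\mathrm{PGL}(2,q)$ interchanges.

Let $c$ be nonconstant. If the orbits are symmetric, its values are $1$ and $-1$. Otherwise its values are $a$ and $\bar a$, with $a\ne\pm1$. In that case fix $p$, and write $x\to y$ when $c(p,x,y)=a$. This defines a vertex-transitive tournament on $X\setminus\{p\}$. It contains a directed cycle, and a shortest directed cycle in a tournament is a triangle. Applying (2) to this triangle gives $a^3\in\{a,\bar a\}$, so $a=\pm i$.

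In either case there is at most one nonconstant pair $\pm c$, and $\mathrm{PGL}(2,q)$ interchanges $c$ and $-c$. So the two give equivalent lines, $t=0$, and $d=n/2$.

For existence we use Paley's matrix. Let $\chi$ be the quadratic character of $\mathbb F_q$, choose $\zeta\in\mathbb T$ with $\zeta^2=\chi(-1)$, and represent each point by a vector in $\mathbb F_q^2$. Then
$$S_{xy}=\zeta\,\chi(\det(x,y))$$
is a signature matrix. Its cocycle $c$ does not depend on the representatives, since each occurs twice in the product. Hence $c$ is invariant under $\mathrm{SL}(2,q)$. A matrix of nonsquare determinant carries $c$ to $-c$, so $c$ is nonconstant. It is real exactly when $\zeta$ is real, that is, when $q\equiv1\pmod4$.

### 3.3. $\mathrm{Sp}(2m,2)$

Here $X$ is the set of quadratic forms of a given type $\varepsilon=\pm1$ that polarize to the symplectic form $[\ ,\ ]$ on $\mathbb F_2^{2m}$ [DM, §7.7]. Fix $Q\in X$ and put $r=\varepsilon2^{m-1}$. Then $\sum_z(-1)^{Q(z)}=2r$ and $n=2r^2+r$.

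The map $v\mapsto Q+[v,\cdot\,]$ identifies the zeros of $Q$ with $X$. Under this identification $G$ acts by affine maps with symplectic linear part, and the stabilizer of $0$ is $\mathrm O(Q)$. The cocycle of $S_{xy}=(-1)^{[x,y]}$ is
$$c(x,y,z)=(-1)^{[x+y,\,x+z]},$$
so it is $G$-invariant.

By Witt's theorem, $\mathrm O(Q)$ has two orbits on ordered pairs $y,z$ of distinct nonzero zeros of $Q$, distinguished by $[y,z]$. Both values occur because $m\ge3$. So the two level sets of $c$ are the orbits of $G$ on triples. They are symmetric, and hence $\pm c$ are the only nonconstant invariant cocycles.

For nonzero $y\in X$, we have
$$t+2=\sum_{Q(z)=0}(-1)^{[y,z]}=\frac12\sum_{z}\bigl(1+(-1)^{Q(z)}\bigr)(-1)^{[y,z]}=\frac12\sum_z(-1)^{Q(y+z)}=r.$$
Since $n-1=(2r-1)(r+1)$, the eigenvalues of $S$ are $2r-1$ and $-(r+1)$. For whichever of $\pm c$ has $t>0$, formula (3) gives
$$\frac nd=\frac{3r}{r+1},\qquad d=\frac{2r^2+3r+1}{3}.$$
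These are the dimensions in rows (viii) and (ix).

### 3.4. The four sporadic actions

We use the following classical data [At, BCN]. The $k_i$ are the orbit lengths of $G_{xy}$ on $X\setminus\{x,y\}$. Those for $\mathrm{HS}$ and $\mathrm{Co}_3$ are also tabulated in [Zha].

| $G$ | $n$ | Action of $G_x$ on $X\setminus\{x\}$ | $G_{xy}$ | $k_i$ |
|---|---|---|---|---|
| $\mathrm{PSL}(2,11)$ | 11 | $A_5$ on unordered pairs | $S_3$ | 3, 6 |
| $A_7$ | 15 | $\mathrm{PSL}(3,2)$ on the cosets of $A_4$ | $A_4$ | 1, 12 |
| $\mathrm{HS}$ | 176 | $\mathrm{PSU}(3,5){:}2$ on the edges of the Hoffman–Singleton graph | $\operatorname{Aut}A_6$ | 12, 72, 90 |
| $\mathrm{Co}_3$ | 276 | $\mathrm{McL}{:}2$ on the vertices of the McLaughlin graph | $\mathrm{PSU}(4,3).2$ | 112, 162 |

In each case the orbits on triples have distinct sizes $n(n-1)k_i$, so they are all symmetric. Hence $c$ is real and $t=\sum\pm k_i$, where the signs are the values of $c$.

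Let $c$ be nonconstant with $t\ge0$. No choice of signs gives $t=0$. By Lemma 2, we must therefore have $t=\lambda-\nu$ for some factorization $n-1=\lambda\nu$ in integers.

* For $\mathrm{PSL}(2,11)$ we have $t=3=5-2$. Then (3) gives $d=22/7$, which is impossible.
* For $A_7$ we have $t=11$, which comes from no factorization of $14$.
* For $\mathrm{HS}$ the three sign patterns give $t=6,30,150$. Only $30=35-5$ comes from a factorization of $175$. So $c$ is unique and $d=22$.
* For $\mathrm{Co}_3$ we have $t=50=55-5$. So $c$ is unique and $d=23$.

In the last two cases, $G$ is simple and $G_x$ has a subgroup of index $2$. Every subgroup of index $2$ in $G_{xy}$ is characteristic: $\mathrm{PSU}(4,3).2$ has only one, and those of $\operatorname{Aut}A_6$ are the pairwise non-isomorphic groups $S_6$, $\mathrm{PGL}(2,9)$ and $M_{10}$. So Lemma 4 gives existence.

## 4. Suzuki groups

Let $q=2^{2m+1}\ge8$ and $\sigma=2^{m+1}$. We use the standard description of $G=\mathrm{Sz}(q)$ [HB, §XI.3; DM, §7.7]. Its order is $(q^2+1)q^2(q-1)$, which is prime to $3$. It acts by projective transformations on the ovoid
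$$X=\{\infty\}\cup\{(1:a:b:ab+a^{\sigma+2}+b^\sigma):a,b\in\mathbb F_q\},\qquad\infty=(0:0:0:1),$$
no three points of which are collinear. It contains the maps that fix $\infty$ and send
$$(a,b)\mapsto(ka,\ k^{\sigma+1}b+b_0)\qquad(k\in\mathbb F_q^\times,\ b_0\in\mathbb F_q).$$

Let $C$ be the section of $X$ by the plane on which the second coordinate vanishes. It consists of $\infty$ and the $q$ points with $a=0$. The map $k\mapsto k^{\sigma+1}$ is bijective, since $\sigma^2-1\equiv1\pmod{q-1}$. So the displayed maps act doubly transitively on $C\setminus\{\infty\}$.

It follows that $c(\infty,x,y)$ has a single value $\varepsilon$ for distinct $x,y\in C\setminus\{\infty\}$. By (1), $\varepsilon=\pm1$. By (2) with $p=\infty$, we get $c=\varepsilon$ on every triple in $C$.

The stabilizer of $C$ fixes $\infty$, since otherwise it would be triply transitive on $C$ and have order divisible by $3$. Two-point stabilizers have order $q-1$, so the stabilizer of $C$ has order at most $q(q-1)$. Hence $C$ has at least $q(q^2+1)$ images under $G$.

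These images are plane sections, so no two of them share a triple. Together they contain at least
$$q(q^2+1)\cdot(q+1)q(q-1)=n(n-1)(n-2)$$
triples, which is all of them. Therefore $c$ is constant.

## 5. Unitary groups

Write $\bar a=a^q$ for $a\in\mathbb F_{q^2}$. For a triple of isotropic points put
$$\delta(x,y,z)=-\bigl((x,y)(y,z)(z,x)\bigr)^{q-1}\in T_q.$$
Rescaling a representative multiplies the product of the three inner products by an element of $\mathbb F_q^\times$. So $\delta$ is well defined and invariant under $\mathrm{GU}(3,q)$. The cocycle of $\mathscr L_\beta$ is $-\beta\circ\delta$. We shall show that every $G$-invariant cocycle is $\pm\beta\circ\delta$ for some character $\beta$ of $T_q$.

**Reduction to $q+2$ points.** Choose coordinates in which $(u,v)=u_0\bar v_0-u_1\bar v_1-u_2\bar v_2$. Put
$$p=(1,0,1),\qquad x_a=(1,a,0)\quad(a\in T_q),\qquad L=\{x_a:a\in T_q\}.$$
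Thus $L$ is the set of isotropic points in the nondegenerate plane $W=\{u:u_2=0\}$. We have $(p,x_a)=1$ and $(x_a,x_b)=1-a/b$. For $a\ne b$,
$$(1-a/b)^{q-1}=\frac{1-b/a}{1-a/b}=-\frac ba.$$
Consequently
$$\delta=1\text{ on triples in }L,\qquad\delta(p,x_a,x_b)=b/a.\tag{4}$$

The points of $X\setminus L$ are represented by $v+(0,0,1)$, with $v\in W$ and $(v,v)=1$. The group $\mathrm{SU}(W)$ is transitive on these vectors $v$: apply Witt's theorem, then adjust the determinant on the orthogonal complement of $v$ in $W$.

By double transitivity, we can move two points of any triple into $L$. If the third point is then outside $L$, we can move it to $p$ using $\mathrm{SU}(W)$. So an invariant cocycle is determined by its values on $L\cup\{p\}$.

The stabilizer of $W$ in $\mathrm{SU}(3,q)$ induces on $L$ the triply transitive group $\mathrm{PGU}(2,q)\cong\mathrm{PGL}(2,q)$. Replacing $c$ by $-c$ if necessary, we may therefore assume that $c=1$ on $L$. Define a function $\beta:T_q\to\mathbb T$ by $\beta(1)=1$ and $\beta(a)=c(p,x_1,x_a)$ for $a\ne1$. Then (1) and (2) give
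$$c(p,x_a,x_b)=\beta(b)/\beta(a).\tag{5}$$

**The function $\beta$ is a character.** Let $\omega$ generate $T_q$ and put $\theta=(x_1,x_\omega)$, so that $\bar\theta/\theta=-\omega$. Define a linear map $g$ on the basis $p,x_1,x_\omega$ by
$$p\mapsto-\theta^{-1}x_1,\qquad x_1\mapsto-x_\omega,\qquad x_\omega\mapsto-\bar\theta\,p.$$
It sends these isotropic vectors to isotropic vectors. It also preserves the products $(p,x_1)=1$, $(x_1,x_\omega)=\theta$ and $(x_\omega,p)=1$. So $g$ is unitary, and $\det g=-\bar\theta/\theta=\omega$.

For $a=\omega^j$, the map $\operatorname{diag}(1,a,1)\,g^{-j}$ therefore lies in $\mathrm{SU}(3,q)$. It carries a cyclic shift of the triple $(p,x_1,x_\omega)$ to $(p,x_a,x_{a\omega})$. By (1) and (5),
$$\beta(a\omega)=\beta(a)\beta(\omega)\qquad\text{for all }a\in T_q.$$
Thus $\beta$ is a character. Comparing (4) and (5), we find that $c=\beta\circ\delta$ on $L\cup\{p\}$, and hence everywhere.

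**Reality and dimension.** By (4), $\delta$ takes every value in $T_q$. So $\beta\circ\delta$ is constant only for trivial $\beta$, and it is real exactly when $\beta$ is real-valued. There is one nontrivial real-valued $\beta$ if $q$ is odd, and none if $q$ is even.

Let $c=\beta\circ\delta$ with $\beta$ nontrivial. Sum $c(z,x,y)$ over all triples with $x,y\in L$. Each of the $q^3-q$ points $z\notin L$ contributes the same amount as $p$, namely $\sum_{a\ne b}\beta(b/a)=-(q+1)$. Therefore
$$(q+1)q\,t(c)=(q+1)q(q-1)-(q^3-q)(q+1),$$
and so $t(c)=q-q^2$. The cocycle $-c$ of $\mathscr L_\beta$ thus has $t=q^2-q>0$, with $\lambda=q^2$ and $\nu=q$. By (3), $d=n/(q+1)=q^2-q+1$.

## 6. Ree groups

Let $G={}^2G_2(q)$ with $q=3^e$ and $e$ odd, and fix points $x\ne y$. We use the following standard facts; see [HB, §XI.13] and [W], and [At] for $q=3$.

* **(R1)** $G_x=U\rtimes H$, where $U$ has order $q^3$ and is regular on $X\setminus\{x\}$. The group $H=G_{xy}$ is cyclic of order $q-1$. It is inverted by an involution $w$ that interchanges $x$ and $y$.
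* **(R2)** The only nonidentity element of $H$ that fixes a third point is its involution. All involutions of $G$ are conjugate.
* **(R3)** The Sylow $2$-subgroups are elementary abelian of order $8$. The Sylow subgroups for primes greater than $3$ are cyclic.
* **(R4)** If $q>3$, then $G$ is simple. If $q=3$, then $G'\cong\mathrm{PSL}(2,8)$ is transitive and has index $3$, and $G'\cap G_x$ is dihedral of order $18$.

Let $K$ be the subgroup of squares in $H$. It has odd order $(q-1)/2$. If $1\ne h\in K$ commutes with $u\in U$, then $h$ fixes $uy$, so $u=1$ by (R2). Counting conjugates gives
$$\{uhu^{-1}:u\in U\}=hU\qquad(1\ne h\in K).\tag{6}$$

### Existence

Apply Lemma 4 to the character of order $2$ of $G_x/U\cong H$. This gives a nonconstant real invariant cocycle.

### Uniqueness

Take any invariant cocycle $c$, with lines $\ell_z=\mathbb Cv_z$ spanning $\mathbb C^d$. No two of the lines are orthogonal. Consequently, *a unitary map that fixes two of the lines has the same eigenvalue on both.* In particular, a unitary map $\hat g$ inducing $g\in G$ is unique up to a scalar. So $g\mapsto\hat g$ is a projective representation.

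A projective unitary representation of a finite group can be rescaled to an ordinary one if this is possible on a Sylow subgroup for each prime. This is the injectivity of restriction from $H^2(G,\mathbb T)$ to the Sylow subgroups [B, §III.10].

On the Sylow $3$-subgroup $U$, choose the lifts that fix $v_x$. The other Sylow subgroups are abelian. For an abelian group it is enough that the lifts commute, since we can then rescale one generator of each cyclic factor. The lifts certainly commute for a cyclic group.

It remains to consider commuting involutions $s$ and $s'$. By (R2), $s$ fixes a point $z$, and hence also $s'z$. The map $\hat s$ has the same eigenvalue on $\ell_z$ and $\ell_{s'z}$. So $\hat s$ and $\hat s'\hat s\hat s'^{-1}$ are lifts of $s$ that agree on $\ell_z$, and they are therefore equal.

We may now assume that $G$ acts unitarily on $\mathbb C^d$. Let $\alpha$ be the character of $G_x$ on $\ell_x$, and put $v=v_x$. Then
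$$v^*(bwb')v=\alpha(bb')\,v^*wv\qquad(b,b'\in G_x).$$
The number $v^*wv$ is real and nonzero, because $w$ is a unitary involution and the lines are not orthogonal. All the lines are spanned by translates of $v$, and $G=G_x\sqcup G_xwG_x$. Hence $\alpha$ determines $c$ up to sign.

An element $h\in H$ acts on $\ell_x$ by $\alpha(h)$ and on $\ell_y$ by $\alpha(whw)=\alpha(h)^{-1}$. These eigenvalues agree, so $\alpha$ is trivial on $K$. If $q>3$, then (6) shows that $\alpha$ is also trivial on $U$. This leaves two possibilities for $\alpha$.

If $q=3$, we can multiply the representation by any character of $G/G'\cong G_x/(G'\cap G_x)$ without changing the lines. So only the restriction of $\alpha$ to the dihedral group $G'\cap G_x$ matters, and again there are two possibilities.

Thus there are at most two invariant pairs $\pm c$. They are the constant pair and the real pair already constructed.

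### Dimension

Let $c$ be nonconstant with $t\ge0$. Join $z,z'\in X\setminus\{x\}$ when $c(x,z,z')=-1$. This graph is regular and has an odd number of vertices, so its valency $k$ is even. Therefore $t=q^3-1-2k\equiv2\pmod4$, and in particular $t\ne0$.

By Lemma 2, $\lambda>\nu$ are integers with product $3^{3e}$, and $d>1$. So
$$n/d=1+3^j\quad\text{with $j$ odd and }0<j<3e.\tag{7}$$

Rescale the vectors so that $v_x^*v_z=\mu>0$ for all $z\ne x$. The Gram matrix is now $G_x$-invariant, so $G_x$ has a representation $\rho$ with $\rho(g)v_z=v_{gz}$. Its $U$-fixed subspace is spanned by $v_x$ and $\sum_{z\ne x}v_z$.

The Gram matrix has only one nonzero eigenvalue, so $\sum_zv_zv_z^*$ is a scalar operator. Applying it to $v_x$ shows that $\sum_{z\ne x}v_z\in\ell_x$. Thus $|U|^{-1}\sum_{u\in U}\rho(u)$ is the projection onto $\ell_x$. By (6),
$$\operatorname{tr}\rho(h)=\frac1{|U|}\sum_{u\in U}\operatorname{tr}\rho(hu)=1\qquad(1\ne h\in K).$$

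Since $|K|$ divides $\sum_{h\in K}\operatorname{tr}\rho(h)$, we get $d\equiv1\pmod{|K|}$. Also $n\equiv2\pmod{|K|}$, so (7) gives $3^j\equiv1\pmod{|K|}$. The order of $3$ modulo $|K|=(3^e-1)/2$ is $e$, and hence $e$ divides $j$. Now (7) forces $j=e$, and $d=n/(q+1)=q^2-q+1$.

This completes the proof of Proposition 3, and with it parts (A) and (B) of the theorem. ∎

## 7. The full automorphism group

To prove (C), let $\mathscr L$ and $G$ be as in (B), and put $\Gamma=\operatorname{Aut}\mathscr L$. By Burnside's theorem, either $\Gamma$ is almost simple or it has a regular elementary abelian normal subgroup $N$.

Suppose that $N$ exists, so that $n$ is a prime power. This excludes rows (viii)–(xi). It also excludes $n=q^3+1$ with $q>2$, since $q+1$ would have to divide $q^2-q+1=(q+1)(q-2)+3$. So $G=\mathrm{PSL}(2,q)$ with $q+1$ a power of $2$, and $c$ takes only the values $\pm i$.

If an involution $s\in\Gamma$ fixed a point $p$ and moved a point $x$, then $c(p,x,sx)$ would be real by (1). So $\Gamma_p\cong\Gamma/N$ has odd order. But the simple group $G$ embeds in $\Gamma/N$ and has even order, a contradiction.

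Hence $\Gamma$ is almost simple. By (A), we have $G_1\trianglelefteq\Gamma\le\operatorname{Aut}G_1$ for some group $G_1$ in the table with the same $n$, $d$ and reality. The ratio $n/d$ is:

* $2$ for the linear groups;
* $q+1$ for the unitary and Ree groups, where $n=q^3+1$;
* $8$ for $\mathrm{HS}$ and $12$ for $\mathrm{Co}_3$;
* $3r/(r+1)$ for the symplectic groups, which is an integer only when $r=-4$.

So $(n,d)$ determines the group, except that $\mathrm{PSU}(3,q)$ and ${}^2G_2(q)$ share their parameters, as does $\mathrm{Sp}(6,2)$ when $q=3$.

Let $q=3^e>3$. The simple groups $\mathrm{PSU}(3,q)$ and ${}^2G_2(q)$ have solvable outer automorphism groups, so $G\le G_1$. Neither of them embeds in the other. Indeed, $\mathrm{PSU}(3,q)=\mathrm{SU}(3,q)$ has the larger order. It has no elementary abelian subgroup of order $8$, because commuting involutions are simultaneously diagonalizable. Thus $G_1=G$.

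Finally let $q=3$. If the lines are not real, then $G_1=G=\mathrm{PSU}(3,3)$. In its action on $28$ points, $\mathrm{Sp}(6,2)$ contains both $\mathrm{PSU}(3,3)$ and ${}^2G_2(3)$ as doubly transitive subgroups [At]. So the three real systems coincide, by the uniqueness in (B). For this system $G_1=\mathrm{Sp}(6,2)$, because $\mathrm{Sp}(6,2)$ is larger than the automorphism groups of the other two candidates. This proves (C). ∎
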